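\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\len}{\operatorname{length}}

\begin{document}
\title{Vector bundles on harmonic curves of higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A harmonic polynomial $f$ of degree $d$ in three variables is the Pfaffian of a skew matrix built from the action of $\mathfrak{so}(3)$. The plane curve $C$ which it defines therefore carries a rank two bundle $E$, with determinant $K_C$ and no sections. Hitchin \cite{Hit} identified this bundle for cubics. There it is never stable, and its subbundles of degree zero correspond to certain isotropic subspaces, which are icosahedra (possibly degenerate) with axes on $C$. His main theorem counts them: there are two in general, and one or infinitely many exactly where Igusa's invariant $J_6$ vanishes. In higher degree he found the isotropic subspaces invariant by a torus, and observed that an isotropic subspace prevents $E$ from being stable. The converse, and the nature of the bundle, were left open.

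We shall extend the theorem to every degree $d\ge4$ and every non-zero $f$, with no condition on the singularities of $C$. The answer is read from the binary form $p$ of degree $2d$ obtained by restricting $f$ to the null conic. There is one isotropic subspace for each root of $p$ of multiplicity $d-1$ or $d$, a projective line of them for a root of higher multiplicity, and no others. Moreover $E$ is stable if and only if $p$ has no such root (Theorem \ref{count}). These roots are singular points of $C$, so {\it $E$ is stable on every smooth harmonic curve of degree at least four}.

One can then ask how stable it is. This is measured by the Segre invariant
$$s(E)=\deg E-2\max_{L\subset E}\deg L,$$
which by Nagata's theorem \cite{Nag} is at most the genus $g=(d-1)(d-2)/2$. We prove that $s(E)\ge 2(d-4)/5$ for every smooth harmonic curve (Theorem \ref{all}), and that $s(E)\ge d^2/8-O(d)$ for the general one (Theorem \ref{general}). The second bound has the best possible order of growth.

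Our argument for the first bound passes through cubature on the sphere. It also shows that, for a nondegenerate ternary quadratic form $q$, writing $q^{d-1}$ as a sum of powers of complex linear forms takes at least $d(d+1)/2+(d-3)/5$ terms. The bound $d(d+1)/2$ is classical, and Flavi \cite{Fl1} proved that it is the border rank. That it is not attained for $d\ge4$ was known over the reals \cite{Rez}, and over $\C$ for $d=4,5$ \cite{Fl2}.

\section{Harmonic polynomials and the bundle}\label{setup}

Throughout, $d\ge4$. Let $V$ be the irreducible representation of $SO(3,\C)$ of dimension $2d+1$, with its invariant inner product. Each $x$ in the Lie algebra $\g$ gives a skew form $\omega_x(h,h')=(x\cdot h,h')$. Choose a basis $L_0,L_\pm$ of $\g$ and a basis $e_{-d},\dots,e_d$ of $V$ such that $L_0e_m=me_m$ and, for $m\ge1$,
$$L_+e_{m-1}=c_me_m,\quad L_-e_m=e_{m-1},\quad L_-e_{1-m}=c_me_{-m},\quad L_+e_{-m}=e_{1-m},$$
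where $c_m=d(d+1)-m(m-1)$. Then $(e_m,e_{m'})\ne0$ exactly when $m+m'=0$. Write
$$x=2zL_0-vL_+-uL_-,\qquad t=uv,\qquad q=z^2+t.$$
The null conic $Q\subset\PP^2=\PP(\g)$ is given by $q=0$.

To a sequence $\eta_0,\dots,\eta_d$, with $\eta_{d+1}=0$, associate the vector
$$\phi(\eta)=\eta_0e_0+\sum_{m=1}^d\eta_m\big(v^me_m+(-u)^me_{-m}\big).$$
A direct calculation gives
\begin{equation}\label{rec}
x\cdot\phi(\eta)=\sum_{m=1}^dR_m\big(v^me_m-(-u)^me_{-m}\big),\qquad R_m=2mz\eta_m-c_m\eta_{m-1}-t\eta_{m+1}.
\end{equation}
Solving all the equations $R_m=0$ with $\eta_d=1$, we get a vector $f_x$, of degree $d$ in $x$, which spans the kernel of $x$ whenever $x\neq0$. Putting $h(x)=(h,f_x)$ identifies $V$ with the harmonic polynomials of degree $d$. Up to scalars, $e_m$ and $e_{-m}$ become $u^m\eta_m$ and $v^m\eta_m$, and modulo $t$ this $\eta_m$ is a non-zero multiple of $z^{d-m}$.

Restriction to $Q\cong\PP^1$ identifies $V$ with the binary forms of degree $2d$. For $a\in Q$ let $V_a^r$ consist of those which vanish to order at least $r$ at $a$. We may move $a$ to the point $u=z=0$, work in the chart $v=1$, and give $z,u$ the weights $1,2$. The polynomial $Y_j=e_{j-d}$ then has weight $j$, so that
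$$V_a^r=\langle e_{r-d},\dots,e_d\rangle,\qquad (V_a^r)^\perp=V_a^{2d+1-r}.$$
The exact power of $u$ dividing $Y_j$ is $\max(j-d,0)$. Furthermore, {\it $Y_j$ and $Y_{j-1}$ have no common zero with $u\ne0$}. Indeed the identities $(x\cdot e_m,f_x)=0$ form a three-term recurrence, which would carry such a zero down to the non-zero constant $Y_0$.

Now fix $f\ne0$ in $V$ and let $W=f^\perp$. The Pfaffian of $\omega_x$ on $W$ is a non-zero multiple of $f(x)$, and as in \cite{Hit} the sheaf $E$ is defined by
\begin{equation}\label{res}
0\to W\otimes\OO_{\PP^2}(-2)\stackrel{\omega}{\to}W^*\otimes\OO_{\PP^2}(-1)\to E\to0.
\end{equation}
It has no cohomology. The matrix $\omega_x|_W$ has corank at most two, so locally it is the sum of an invertible block and a $2\times2$ skew block. Hence $E$ is locally free of rank two on $C$. When $C$ is reduced, the kernel of $\omega$ on $C$ is the bundle $F$ with fibre $\{\phi\in V:x\cdot\phi\in\C f\}$, and
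\begin{equation}\label{ker}
0\to\OO_C(-d)\stackrel{f_x}{\to}F\to\OO_C(1)\to0,\qquad E=F^*(-1)=F(d-2).
\end{equation}

\section{Isotropic spaces}

Since $H^0(E)=0$, every subsheaf $E'\subset E$ has $\chi(E')\le0$. As usual we call $E$ {\it stable} if $\chi(E')<0$ for all non-zero proper subsheaves. This makes sense for any $C$, and is the ordinary notion when $C$ is smooth. The translation into linear algebra is of a kind familiar for Ulrich sheaves \cite{Bea,CH}.

\begin{prp}\label{pairs}
The sheaf $E$ fails to be stable if and only if there are subspaces $A,A'\subset W$, of dimensions $c$ and $2d-c$ with $1\le c\le d$, such that $\omega_x(A,A')=0$ for all $x$.
\end{prp}
\begin{prf}
Let $E'$ be a non-zero proper subsheaf with $\chi(E')=0$. It has no cohomology, so $h^0(E'(i))=ci$ for $i\ge0$, where $c>0$ is its multiplicity. Put $B=H^0(E'(1))\subset W^*$. Since $W^*$ generates $E(1)$, we have $c<2d$. The kernel $A$ of $B\otimes\g^*\to H^0(E'(2))$ has dimension at least $3c-2c=c$. By (\ref{res}) it is a subspace of $W$ with $\omega_xA\subset B$, and since $\omega_x$ is generically injective, $\dim A=c$. Take for $A'$ the annihilator of $B$, and interchange $A,A'$ if necessary.

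Conversely, given $A,A'$, let $B\subset W^*$ be the annihilator of $A'$. Then $\omega$ is block triangular, and the cokernel of $A\otimes\OO(-2)\to B\otimes\OO(-1)$ is a non-zero proper subsheaf of $E$ with $\chi=0$.
\end{prf}

We now forget $f$ and find all such pairs in $V$. Hitchin's list of torus-invariant isotropic subspaces reappears as the starting point.

\begin{prp}\label{class}
Let $A,A'\subset V$ have dimensions $c$ and $2d-c$, with $1\le c\le d$. Then $\omega_x(A,A')=0$ for all $x$ if and only if one of the following holds:
\begin{itemize}
\item $A=V_a^{2d+1-c}$ and $A'=V_a^{c+1}$ for some $a\in Q$;
\item $c=1$, $A=\C f_b$ and $A'=(\g\cdot f_b)^\perp$ for some non-zero $b\in\g$;
\item $c=d$, $A=A'$ and $V_a^{d+2}\subset A\subset V_a^d$ for some $a\in Q$.
\end{itemize}
\end{prp}
\begin{prf}
The condition says that $\g\cdot A\subset(A')^\perp$, a space of dimension $c+1$. For $c=1$ it means that $A$ is killed by some $b\ne0$. The stabilizer of $f_b$ is one-dimensional, so this is the second case. Assume $c\ge2$, and let $M_c$ be the projective scheme of pairs $(A,A')$.

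\smallskip\noindent(i) We first find the fixed points of the torus generated by $L_0$. Let $I\subset[-d,d]$ be the set of weights of $A$, and $\partial I$ the set of weights outside $I$ and adjacent to it. The weights of $\g\cdot A$ are those of $I\cup\partial I$, except that $0$ is missing if $0\in I$ and $\pm1\notin I$. If it is not missing, then $\partial I$ is a single point, and since $c\le d$ this forces $I=\pm[d-c+1,d]$. If it is missing, then $\partial I=\{\pm1\}$, so each of $\pm[2,d]$ is contained in $I$ or disjoint from it. This leaves $c=d$ and $I=\pm\{0,2,\dots,d\}$. In every case $\dim\g\cdot A=c+1$, so $A$ determines $A'$. Thus $M_c$ has two fixed points for $c<d$, and four for $c=d$.

A torus acting on a projective variety of dimension at least two has at least three fixed points \cite[13.5]{Bor}. So on a component of $M_c$ with at most two fixed points, all $SO(3,\C)$-orbits have dimension at most one. Each point of it is then fixed by a Borel subgroup, and belongs to the first case. This settles $c<d$.

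\smallskip\noindent(ii) For $c=d$, let $U$ have the weights $I=\{0,2,\dots,d\}$, so that $U^\perp$ has the weights $-1,1,2,\dots,d$. A tangent vector to $M_d$ at $(U,U)$ is a pair of maps $\alpha,\alpha':U\to V/U$ with $(\alpha h,x\cdot h')=(\alpha'h',x\cdot h)$ for $h,h'\in U$ and $x\in\g$. Put $b(i,j)=(\alpha e_i,e_j)$ and $b'(i,j)=(\alpha'e_i,e_j)$. Omitting terms with zero coefficient, the equations for $i,j\in I$ are
\begin{align}
j\,b(i,j)&=i\,b'(j,i),\label{t0}\\
c_{j+1}\,b(i,j+1)&=c_{i+1}\,b'(j,i+1),\label{t1}\\
\beta_j\,b(i,j-1)&=\beta_i\,b'(j,i-1),\label{t2}
\end{align}
where $\beta_0=c_1$ and $\beta_j=1$ for $j>0$. By (\ref{t0}) we can write $b(i,j)=iy_{ij}$ and $b'(j,i)=jy_{ij}$ for $i,j\ge2$. For $2\le i,j\le d-1$, equation (\ref{t1}) at $(i,j)$ and equation (\ref{t2}) at $(i+1,j+1)$ become
$$ic_{j+1}y_{i,j+1}=jc_{i+1}y_{i+1,j},\qquad (j+1)y_{i,j+1}=(i+1)y_{i+1,j}.$$
Their determinant is $\pm d(d+1)(i-j)(i+j+1)$, so both unknowns vanish if $i\ne j$. Since $d\ge4$, this leaves only $y_{22},y_{23},y_{32}$ and $y_{dd},y_{d-1,d},y_{d,d-1}$. The last three vanish by (\ref{t1}) with $i$ or $j$ equal to $d$.

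For $j\ge2$, (\ref{t0}) gives $b(0,j)=b'(0,j)=0$, and then (\ref{t1}) gives $b(j,1)=b'(j,1)=0$. Now (\ref{t2}) with $i$ or $j$ equal to $2$ gives $y_{2k}=y_{k2}=0$ for $k\le d-1$. So all the $y_{ij}$ vanish. Finally $b'(0,\pm1)=b(0,\pm1)$, and (\ref{t2}) determines $b(j,-1)$ and $b'(j,-1)$ for $j\geq2$. The tangent vector therefore depends only on the two numbers $b(0,\pm1)$.

The orbit of $(U,U)$ is two-dimensional, so its closure is the only component through this point or through the opposite fixed point. Any other component is covered by (i). Applying $\exp(\lambda L_+)$ to $U$, we obtain all the $d$-dimensional spaces between $V_a^{d+2}$ and $V_a^d$ except $V_a^{d+1}$, which belongs to the first case. This gives the third case.
\end{prf}

\begin{rmk}
For $d=3$ the unknown $y_{23}=y_{32}$ survives. It is the direction which leads out of the degenerate subspaces into the open orbit of icosahedra in the Mukai--Umemura threefold.
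\end{rmk}

\section{The count in higher degree}

By an isotropic subspace we now mean a $d$-dimensional subspace on which every $\omega_x$ vanishes. Proposition \ref{class} says that these are the spaces $U$ with $V_a^{d+2}\subset U\subset V_a^d$. The point $a$ is determined by $U$, because two different spaces $V_a^{d+2}$ span a space of dimension $2d-2>d$.

\begin{thm}\label{count}
Let $f\ne0$ be a harmonic polynomial of degree $d\ge4$, and $p$ its restriction to $Q$.
\begin{itemize}
\item The isotropic subspaces of $W$ consist of one for each root of $p$ of multiplicity $d-1$ or $d$, and a projective line for a root of multiplicity greater than $d$. Their number is $0$, $1$, $2$ or infinite, and it is infinite exactly when $p$ has a root of multiplicity greater than $d$.
\item The sheaf $E$ is stable if and only if $W$ has no isotropic subspace, that is, if and only if every root of $p$ has multiplicity at most $d-2$.
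\item If $C$ is smooth then $E$ is stable.
\end{itemize}
\end{thm}
\begin{prf}
The vector $f$ is orthogonal to $V_a^{d+2}$ if and only if $f\in V_a^{d-1}$. It then defines a linear form on the plane $V_a^d/V_a^{d+2}$, and we are counting the lines on which this form vanishes. There is exactly one unless the form is zero, which happens when $f\in V_a^{d+1}$. As $3(d-1)>2d$, at most two points $a$ contribute.

An isotropic subspace of $W$ contradicts stability, by Proposition \ref{pairs}. Conversely, suppose $f$ is orthogonal to a pair $A,A'$ from Proposition \ref{class}. In the first case $f\in V_a^{2d-c}\subset V_a^d$, and in the third $f\in V_a^{d-1}$. In the second $f\in\g\cdot f_b$. On $Q$ the polynomial $f_b$ is the $d$-th power of a binary quadratic, so $p$ is divisible by the $(d-1)$-th power. In each case $p$ has a root of multiplicity at least $d-1$.

At such a root, every monomial $z^iu^j$ in the local equation of $C$ has $i+2j\ge d-1\ge3$. So $i+j\ge2$ and $C$ is singular.
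\end{prf}

The polynomials for which $E$ is not stable thus form an irreducible subvariety of codimension $d-2$ in $\PP(V)$. In particular the curves with high order contact with $Q$, which are the strictly semistable examples of \cite{Hit}, are all singular.

\section{Subbundles and the sphere}

\subsection{Apolar schemes}

Let $S_j$ be the space of ternary forms of degree $j$, and $\Lambda:S_{2d-2}\to\C$ the invariant functional given by integration over the unit sphere. Under apolarity $\Lambda$ corresponds to $q^{d-1}$. We shall use the following fact \cite{Fl1}: the ideal of forms annihilating $q^{d-1}$ is generated by the harmonic polynomials of degree $d$. In particular $\ker\Lambda=V\cdot S_{d-2}$.

A finite subscheme $X\subset\PP^2$ is {\it apolar} if $\Lambda$ kills all forms of degree $2d-2$ which vanish on $X$. Then $X$ lies on no curve of degree less than $d$, and every form of degree $d$ vanishing on $X$ is harmonic. We write
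$$\len X=\frac{d(d+1)}2+k$$
and call $k\ge0$ the {\it excess} of $X$. A set of points is apolar exactly when $q^{d-1}$ is a combination of powers of the corresponding linear forms. The link with $E$ follows the description of subbundles by secant varieties due to Lange and Narasimhan \cite{LN}.

\begin{prp}\label{apolar}
Let $C$ be smooth. The bundle $E$ is an extension
$$0\to\OO_C(-2)\to E\to\OO_C(d-1)\to0,$$
and any other line subbundle $L$, of degree $g-1-k$, gives an apolar divisor $X\subset C$ of excess $k$.
\end{prp}
\begin{prf}
The sequence comes from dualizing (\ref{ker}). Its class $\epsilon$ lies in $H^1(\OO_C(-d-1))=H^0(\OO_C(2d-2))^*$, and is non-zero because $H^0(E)=0$. Each $h\in V$ defines a section of $E(1)=F^*$ which projects to the section $h(x)$ of $\OO_C(d)$. Hence $\epsilon$ kills $V\cdot S_{d-2}$, and is a multiple of $\Lambda$.

Let $X$ be the divisor of the map $L\to\OO_C(d-1)$. Its degree is $d(d-1)-(g-1-k)=d(d+1)/2+k$. The extension splits over $L$, which by Serre duality says that $\epsilon$ kills $H^0(\OO_C(2d-2)(-X))$.
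\end{prf}

\subsection{Second derivatives}

Take orthonormal coordinates $x_i$ and the vector fields $\xi_i=(x\times\nabla)_i$, which form a basis of $\g$. They satisfy $\sum x_i\xi_i=0$, and $\sum\xi_i^2=-d(d+1)$ on $V$. Let $T=(\C^3\otimes\OO)/\OO(-1)$ on $\PP^2$, so that $T\cong T^*(1)$. Sections of $T^*(d)$ are triples of forms $w_i\in S_d$ with $\sum x_iw_i=0$. The space $V\otimes\C^3$ has three irreducible summands, and under $w\mapsto\sum x_iw_i$ only the copy of $V$ goes to zero. So {\it a section of $T^*(d)$ with harmonic entries has the form $w_i=\xi_ih$ for a unique $h\in V$}.

Testing $\Lambda$ against sections of a homogeneous bundle, as we do next, is in the spirit of the Young flattenings of \cite{LO}.

\begin{prp}\label{second}
Let $X$ be apolar of excess $k$, with no proper apolar subscheme. Let $H\subset V$ be the space of those $h$ for which all $\xi_ih$ and $\xi_i\xi_jh$, and hence also $h$, vanish on $X$. Then $\dim H\ge d-5k-3$.
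\end{prp}
\begin{prf}
Put $N=\len X$. The functional $\Lambda$ is induced by a functional $\Lambda_X$ on $H^0(\OO_X(2d-2))$. The pairing which this defines between $H^0(\OO_X(d))$ and $H^0(\OO_X(d-2))$ is perfect, since otherwise $\Lambda_X$ would factor through a proper subscheme.

We have $h^0(T^*(d))=d(d+2)$, and vanishing on $X$ imposes at most $2N$ conditions. The sections which vanish on $X$ have harmonic entries. Therefore the space
$$H_1=\{h\in V:\ \xi_ih|_X=0\text{ for all }i\}$$
has dimension at least $d(d+2)-2N=d-2k$.

Next we claim that no non-zero section of $\Sym^2T(d-2)\cong\Sym^2T^*(d)$ vanishes on $X$. Such a section would be a symmetric matrix of harmonic forms $w_{ij}$ with $\sum_jx_jw_{ij}=0$. So $w_{ij}=\xi_jh_i=\xi_ih_j$ with $h_i\in V$. Applying $\xi_j$ and summing gives
$$-d(d+1)h_i=\xi_i\sum_j\xi_jh_j+\sum_j[\xi_j,\xi_i]h_j,$$
and the last sum is zero by symmetry. Thus $h_i=\xi_ih$ for some $h\in V$. Symmetry now says $[\xi_i,\xi_j]h=0$, so $h=0$, which proves the claim.

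The global sections of $\Sym^2T(d-2)$ are represented by symmetric matrices $P_{ij}$ of forms of degree $d-2$, and they form a space of dimension $6\binom d2-3\binom{d-1}2=3N-3k-3$. By the claim, their annihilator in the $3N$-dimensional dual space $H^0(X,\Sym^2T^*(d))$ has dimension $3k+3$.

For $h\in H_1$ the matrix $\xi_i\xi_jh$ is symmetric on $X$, because the commutators applied to $h$ vanish there. It is therefore a section of $\Sym^2T^*(d)$ on $X$. It lies in the annihilator, since its entries are harmonic and so $\Lambda(P_{ij}\xi_i\xi_jh)=0$. The kernel of this map from $H_1$ to the annihilator is $H$, whence $\dim H\ge(d-2k)-(3k+3)$.
\end{prf}

\begin{prp}\label{small}
If $X$ is apolar and reduced then $H=0$. If $X$ is apolar and lies on a smooth curve then $\dim H\le1$.
\end{prp}
\begin{prf}
Let $h\in H$, and suppose first that $X$ is reduced. Off $Q$ the $\xi_i$ span the tangent plane, so the second partial derivatives of $h$ vanish on $X\setminus Q$. Hence $q\,\partial_i\partial_jh$ vanishes on $X$. It has degree $d$, so it is harmonic, and being divisible by $q$ it is zero. Thus $h=0$.

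Now let $X$ lie on a smooth curve. We shall show that a non-zero $h\in H$ lies in $V_a^{2d}$ for some $a$. This is enough, since a rational normal curve contains no line.

Suppose not. Choose a general $\xi\in\g$ and write $h=\gamma h_1$, $\xi h=\gamma h_2$, with $h_1,h_2$ coprime of degree $n\ge1$. Let $X'$ be the residual scheme, with ideal $I_X:\gamma$. It lies on no curve of degree less than $n$, so
\begin{equation}\label{resid}
\len X'\ge n(n+1)/2.
\end{equation}
By B\'ezout's theorem this is a contradiction if, at each point $a$ of $X$, the local intersection number satisfies
\begin{equation}\label{local}
(h_1\cdot h_2)_a\ge2\len X'_a.
\end{equation}

\noindent(i) Suppose that $\xi(a)$ is not in the Zariski tangent space of $X$. Locally, $\xi$ gives a surjective linear map $I_X\to\OO_X$. Its kernel is the ideal of a scheme $Y\supset X$ with $I_X/I_Y\cong\OO_X$. Both $h$ and $\xi h$ lie in $I_Y$, so $h_1,h_2\in I_Y:\gamma$ and
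$$(h_1\cdot h_2)_a\ge\dim\gamma\OO_{Y,a}\ge2\dim\gamma\OO_{X,a}=2\len X'_a.$$

\noindent(ii) Since $\xi$ is general, the only other possibility is that $a\in Q$, and that $X_a$ has length at least two and is tangent to $Q$. Use the weighted coordinates of Section \ref{setup}. Then $X_a$ lies on a germ $\Gamma$ given by $u=\lambda z^2+O(z^3)$. Let $r$ be the order of $h|_Q$ at $a$. The leading forms of $h,\xi h,\xi^2h$ are non-zero multiples of $Y_r,Y_{r-1},Y_{r-2}$. Neither $Y_0$ nor $Y_1$ can be the leading form of a function vanishing on $X_a$, so $r\ge4$.

Put $\mu=\max(r-d-1,0)$ and $\rho=r-2\mu=\min(r,2d+2-r)$. Both $h$ and $\xi h$ are divisible by $u^\mu$, and the quotients have coprime leading forms of weights $\rho$ and $\rho-1$. So $\gamma$ is $u^\mu$ times a local unit, and substituting a square for $u$ shows that
$$(h_1\cdot h_2)_a=\rho(\rho-1)/2.$$
On the other hand $\len X'_a\le\rho-1$. For if $\lambda\ne0$, one of $Y_{r-1},Y_{r-2}$ is non-zero on the parabola $u=\lambda z^2$, so $\len X_a\le r-1$, while $\gamma$ has order $2\mu$ on $\Gamma$. If $\lambda=0$, then $h_2\in I_{X'}$ has order $\rho-1$ on $\Gamma$, because its leading form is not divisible by $u$. This proves (\ref{local}) when $\rho\ge4$.

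There remains $r=2d-1$, which can occur at only one point. Here $\rho=3$, and $h$ is $u^{d-1}$ times a linear form vanishing at $a$. So $\gamma=u^{d-2}$ and $n=2$. The point $a$ accounts for three of the four intersections of $h_1,h_2$, and by (\ref{local}) no other point belongs to $X'$. Then $\len X'\le2$, which again contradicts (\ref{resid}).
\end{prf}

Every apolar scheme contains a minimal one. So the last two propositions give $5k\ge d-3$ for a reduced apolar scheme, and $5k\ge d-4$ for one which lies on a smooth curve. A subbundle of degree $g-1-k$ has $\deg E-2\deg L=2k$, and the subbundle $\OO_C(-2)$ has $k>d$. Proposition \ref{apolar} and Theorem \ref{count} now give the following.

\begin{thm}\label{all}
On every smooth harmonic curve of degree $d\ge4$,
$$s(E)\ge2\max\Big(1,\frac{d-4}5\Big).$$
Moreover the complex Waring rank of $q^{d-1}$ is at least $\displaystyle\frac{d(d+1)}2+\frac{d-3}5$.
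\end{thm}

\section{A union of lines}\label{lines}

For the general curve we can do much better by specializing. Put $n=\lfloor d/2\rfloor$, assume $n\ge16$, and take $f=e_{2n}-e_{-2n}$. The curve is then
$$C_0:\quad z^{d-2n}(u^{2n}-v^{2n})=0.$$
It contains the two curves $C_\pm$ given by $u^n=\pm v^n$. Each consists of $n$ lines through the point $o=[L_0]$, and they meet in the scheme $Z$ given by $u^n=v^n=0$. We shall see that $E$ is close to being projectively trivial on each of them, so that its stability has to come from the gluing along $Z$.

\subsection{The two halves}

Given $\psi=(\psi_1,\psi_2)$, put $\eta_{n-1}=z^2\psi_1$ and $\eta_n=z\psi_2$. Determine the other $\eta_m$ from the equations $R_m=0$ for $m\ne2n$. When $d$ is odd the last of these reads $z\eta_d=\eta_{2n}$. By (\ref{rec}), on $C_\pm$ the vector $x\cdot\phi(\eta)$ is a multiple of $f$.

The functions $\eta_m$ for $m\le n$, and $t^i\eta_{n+i}$ for $0\le i\le n$, are linear in $\psi$ with polynomial coefficients divisible by $z$. On $C_\pm$ we have $v^{n+i}/t^i=\pm u^{n-i}$ and $u^{n+i}/t^i=\pm v^{n-i}$. So $\phi(\eta)$ is polynomial on $C_\pm$, of degree $n+1+\deg\psi$. It defines a map $\OO_{C_\pm}(-n-1)^2\to F|_{C_\pm}$, or after twisting
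$$\beta_\pm:\OO_{C_\pm}(d-n-3)^2\to E|_{C_\pm}.$$

Near $o$ set $z=1$. The fibre $F_o$ is spanned by $e_0$ and $e_{2n}+e_{-2n}$, so the coefficients of $e_0$ and $e_{2n}$ trivialize $F$ near $o$. In this trivialization
$$\beta_\pm\psi=(\sigma\psi,\pm\sigma'\psi),\qquad \sigma\psi=\eta_0,\quad\sigma'\psi=t^n\eta_{2n}.$$
Here $\sigma,\sigma'$ are linear forms in $\psi$ with coefficients in $\C[t]$. At $t=0$ the recurrence shows that they are non-zero multiples of $\psi_1$ and $2n\psi_2-c_n\psi_1$. Hence $\beta_\pm$ is invertible at $o$. It is therefore injective, and comparing determinants we find that its cokernel has length $n(2n+3-d)$.

The gluing is recorded by the determinant of $\beta_+\psi_+$ and $\beta_-\psi_-$ on $Z$. Up to sign this is the restriction of
$$\Phi(\psi_+,\psi_-)=(\sigma\psi_+)(\sigma'\psi_-)+(\sigma'\psi_+)(\sigma\psi_-).$$

\subsection{Legendre's equation}

We need to know that $\Phi$ cannot vanish to high order on vectors of low degree. The proof is a Wronskian argument of the type used for Shidlovskii's lemma \cite{Shi}.

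\begin{prp}\label{order}
Let $\theta_+,\theta_-\in\C[t]^2$ be non-zero and $D=\deg\theta_++\deg\theta_-$. If $3D+4\le n$, then $\Phi(\theta_+,\theta_-)$ vanishes to order at most $3D+3$ at $t=0$.
\end{prp}
\begin{prf}
Put $\zeta=(1+t)^{-1/2}$. Let $y(\zeta)$ satisfy Legendre's equation
$$(1-\zeta^2)y''-2\zeta y'+d(d+1)y=0.$$
Differentiating it shows that $\eta_m=\zeta^my^{(m)}(\zeta)$ satisfies $2m\eta_m=c_m\eta_{m-1}+t\eta_{m+1}$, which is our recurrence. One solution is the Legendre polynomial $P$, and another is $P\log t$ plus a function holomorphic at $t=0$. They give two sequences
$$p_m,\qquad r_m=p_m\log t+\rho_m\qquad(0\le m\le d).$$
At $t=0$ the function $\rho_0$ is holomorphic, while the $p_m$, and $t^m\rho_m$ for $m\ge1$, are holomorphic and non-zero. Write $O(j)$ for the space $t^j\C\{t\}[\log t]$, where $\C\{t\}$ is the ring of convergent series.

The determinant of
$$\Theta=\begin{pmatrix}p_{n-1}&r_{n-1}\\p_n&r_n\end{pmatrix}$$
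is $t^{-n}$ times a holomorphic unit. Put $(A_\pm,B_\pm)=\Theta^{-1}\theta_\pm$, so that the sequence determined by $\theta_\pm$ is $A_\pm p_m+B_\pm r_m$. Then $B_\pm$ is holomorphic and divisible by $t^n$, and $A_\pm+B_\pm\log t$ is holomorphic. With $\varepsilon=t^{2n}\rho_{2n}$, a unit, it follows that modulo $O(n)$
$$\sigma\theta_\pm\equiv p_0A_\pm,\qquad\sigma'\theta_\pm\equiv\varepsilon t^{-n}B_\pm.$$
Consider the three functions
$$w_1=A_+A_-,\qquad w_2=A_+B_-+A_-B_+,\qquad w_3=B_+B_-.$$
We have $w_1\in O(0)$, $w_3\in O(2n)$ and $\Phi(\theta_+,\theta_-)\equiv p_0\varepsilon t^{-n}w_2$ modulo $O(n)$. If the proposition fails, then $w_2\in O(n+\nu)$ with $\nu=3D+4$.

The derivation $\delta=t\zeta\,d/d\zeta=-2t(1+t)\,d/dt$ preserves each $O(j)$. So the Wronskian of $w_1,w_2,w_3$ with respect to $\delta$ lies in $O(3n+\nu)$. We can also compute it algebraically. From $\zeta\,d\eta_m/d\zeta=m\eta_m+\eta_{m+1}$ we get
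$$\delta\Theta=M\Theta,\qquad M=\begin{pmatrix}(n-1)t&t\\-c_n&nt+2n\end{pmatrix}.$$
Let $\nabla$ be the operator induced by $\delta-M$ on $\Sym^2\C[t]^2$. It raises degrees by at most one. With $\theta=\theta_+\theta_-$ we have $\delta^iw=\Sym^2(\Theta^{-1})\nabla^i\theta$, so the Wronskian equals
$$(\det\Theta)^{-3}\det(\theta,\nabla\theta,\nabla^2\theta).$$
The second factor is a polynomial of degree at most $3D+3$ which lies in $O(3D+4)$, so it is zero.

Thus $w_1,w_2,w_3$ are linearly dependent over $\C$. If $w_3\ne0$ they have degrees $2,1,0$ in $\log t$, which is impossible. So one of $B_\pm$ is zero, and the corresponding vector $(\theta_1,\theta_2)\ne0$ satisfies
$$\theta_2P^{(n-1)}(\zeta)=\theta_1\zeta P^{(n)}(\zeta).$$
In particular $\theta_1\neq0$. But $P^{(n-1)}$ has $d-n+1$ simple zeros, at least $n$ of them non-zero, and these give at least $n/2$ values of $t=\zeta^{-2}-1$ at which $\theta_1$ vanishes. This contradicts $D<n/3$.
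\end{prf}

\subsection{Subsheaves of rank one}

\begin{prp}\label{special}
If $\LL\subset E$ has rank one on each line of $C_0$, then $\chi(\LL)\le3n-n^2/4$.
\end{prp}
\begin{prf}
Let $\LL_\pm\subset E|_{C_\pm}$ be the saturated subsheaf which agrees generically with $\LL$. Its inverse image under $\beta_\pm$ is a twist of a saturated subsheaf $N_\pm\subset\OO_{C_\pm}^2$. Define $\kappa_\pm=\chi(\OO_{C_\pm})-\chi(N_\pm)$. Using the length of the cokernel of $\beta_\pm$, we obtain
\begin{equation}\label{half}
\chi(\LL_\pm)\le\chi(N_\pm)+n(d-n-3)+n(2n+3-d)=\frac{n(n+3)}2-\kappa_\pm.
\end{equation}

\noindent(i) We first approximate $N_\pm$ by polynomials, by the method used for pencils on plane curves in \cite{Laz}. The kernel $G_\pm$ of $\OO_{\PP^2}^2\to\OO_{C_\pm}^2/N_\pm$ is a rank two bundle with $c_1=-n$ and $c_2=\kappa_\pm$. A semistable rank two bundle on $\PP^2$ has $c_1^2\le4c_2$ \cite{OSS}. So if $\kappa_\pm<n^2/4$, the least $j_\pm$ for which $G_\pm(j_\pm)$ has a non-zero section satisfies $0\le j_\pm<n/2$. This section has isolated zeros, so $c_2(G_\pm(j_\pm))\ge0$, that is
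\begin{equation}\label{bog}
\kappa_\pm\ge j_\pm(n-j_\pm).
\end{equation}
The section is a non-zero pair $\psi_\pm$ of forms of degree $j_\pm$ which restricts to a section of $N_\pm(j_\pm)$. Note that $\kappa_\pm\ge0$ in all cases.

\smallskip\noindent(ii) Now we glue. As $\LL_+$ is saturated, its image in $E|_Z$ is $\LL_+/(u^n+v^n)\LL_+(-n)$, which has length $n^2$. Let $n^2+\ell$ be the length of the sum of the images of $\LL_+$ and $\LL_-$. The image of $\LL$ in $E|_{C_+\cup C_-}$ lies in the kernel of the difference map $\LL_+\oplus\LL_-\to E|_Z$, with finite colength. When $d$ is odd there is also the part of $\LL$ supported on the line $z=0$. This is a subsheaf of $E(-2n)=F(-1)\subset V\otimes\OO(-1)$ on that line, so it has $\chi\le0$. Hence by (\ref{half})
$$\chi(\LL)\le3n-(\kappa_++\kappa_-+\ell),$$
and we must show that $\kappa_++\kappa_-+\ell\ge n^2/4$.

This is clear if either $\kappa_\pm\ge n^2/4$. Otherwise put $J=j_++j_-$. By (\ref{bog}) the sum $\kappa_++\kappa_-$ is at least $Jn/2$, and also at least $J(n-J)$. So we may assume that $J<n/2$, and it is enough to prove that $\ell\ge(n/2-J)^2$.

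\smallskip\noindent(iii) Taking the determinant with $\beta_+\psi_+$ gives a map $E|_Z\to\OO_Z$ which kills the image of $\LL_+$. Hence
$$\ell\ge\dim\,\Phi(\psi_+,\psi_-)\OO_Z,\qquad\OO_Z=\C[u,v]/(u^n,v^n).$$
Order the monomials $u^iv^j$ by taking first the largest weight $i-j$ and then the smallest degree. The component of $\psi_\pm$ of largest weight is $m_\pm\theta_\pm(t)$, where $m_\pm$ is a power of $u$ or $v$ and $\deg m_\pm+2\deg\theta_\pm\le j_\pm$. So $D\le J/2<n/4$, and Proposition \ref{order} applies because $n\ge16$.

The coefficients of $\Phi$ have weight zero, so the leading monomial of $\Phi(\psi_+,\psi_-)$ is $m_+m_-t^\nu$ with $\nu\le3D+3$. Write it as $u^av^b$. Then
$$a,b\le(J-2D)+3D+3\le3J/2+3\le n/2+J.$$
The products $u^iv^j\Phi(\psi_+,\psi_-)$ with $i<n-a$ and $j<n-b$ have distinct leading monomials, none of which lies in $(u^n,v^n)$. They are therefore independent in $\OO_Z$, and $\ell\ge(n-a)(n-b)\ge(n/2-J)^2$.
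\end{prf}

\section{The general curve}

The linear system $V$ has no base points, so its general member is smooth. The Segre invariant is lower semicontinuous \cite{LN}, and takes its largest value $2k$ on a dense open set. On each curve in this set there is a line subbundle of $E$ with $\chi=-k$.

The relative Quot scheme is proper. We can therefore choose a family of harmonic curves over a disc, with smooth general fibre and special fibre $C_0$, and a flat family of quotients of $E$ whose general kernel is such a subbundle. Since $C_0$ is reduced, the local ring of the total space at the generic point of each line is a discrete valuation ring. There the flat quotient is free, and so has rank one. The kernel on $C_0$ thus has rank one on each line, and $\chi=-k$. Proposition \ref{special} gives $k\ge n^2/4-3n$, and together with Nagata's bound this proves:

\begin{thm}\label{general}
Let $d\ge32$ and $n=\lfloor d/2\rfloor$. For a general harmonic polynomial of degree $d$,
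$$\frac{n(n-12)}2\le s(E)\le g.$$
In particular $s(E)\ge(1/4-o(1))g$ as $d\to\infty$.
\end{thm}

\section{Further remarks}

\noindent1. For quartics the Segre invariant is even, positive and at most $3$. So $s(E)=2$ on every smooth harmonic quartic.

\medskip\noindent2. The expression $d-5k-3$ of Proposition \ref{second} vanishes for $d=3$, $k=0$, which is the case of the six axes of the icosahedron. For nodes on the real sphere with positive weights, linear programming improves the classical bound by a constant factor (see \cite{Yud}, and \cite{CY} for recent results). Those methods depend on positivity, whereas Theorem \ref{all} allows arbitrary complex nodes and weights.

\medskip\noindent3. Theorem \ref{count} is a complete answer, but the estimates for $s(E)$ are not. A count of parameters suggests that the general harmonic curve has $s(E)\ge g-1$, and we have reached only about a quarter of this. Nor have we been able to decide whether $s(E)$ is at least a constant times $d^2$ on {\it every} smooth harmonic curve. By Proposition \ref{apolar}, this would follow from a quadratic lower bound for the excess of apolar schemes on smooth curves.

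\end{document}
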